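\documentclass[12pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{claim}[defn]{Claim}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{question}[defn]{Question}
\newcommand{\Z}{\mathbb{Z}}

\title{Dudeney Sets for Every Complete Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \textbf{Dudeney set} for $K_n$ is a family of Hamilton cycles in which every path with two edges occurs exactly once. Dudeney's round table problem, which is over a century old, asks for such a family for each $n\geq 3$. The even case was solved by Kobayashi, Kiyasu-Zen'iti and Nakamura in 1993.

We construct a Dudeney set for every odd $n\geq 3$. This completes the solution of the problem, with no exceptional orders. The construction is explicit, and for odd $n\geq 9$ the family is invariant under a rotation of $n-2$ of the vertices.

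We reduce the problem to finding $\frac{n-1}{2}$ cycles, called a generator set, whose rotations give the whole family. These cycles are obtained from zigzag paths by rerouting their ends and adding at most two further cycles.
\end{abstract}

\section{Introduction}
The round table problem was posed by Dudeney at the beginning of the twentieth century \cite{Dud07,Dud17}. We are to seat $n$ people at a round table on $\frac{(n-1)(n-2)}{2}$ occasions, so that nobody sits twice between the same two people. Each person then sits between every pair of the others exactly once. A seating is a Hamilton cycle of $K_n$, so the problem can be phrased as follows.

\begin{defn}
A \textbf{2-path} is a path with two edges, where $(u,v,w)$ and $(w,v,u)$ are regarded as the same. A family of Hamilton cycles of $K_n$ is a \textbf{Dudeney set} if every 2-path of $K_n$ lies in exactly one member of the family.
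\end{defn}

Dudeney published solutions for $n\leq 12$, and it has long been conjectured that a Dudeney set exists for every $n\geq 3$ (see \cite{Black}). Nakamura, Kiyasu-Zen'iti and Ikeno \cite{NKI} dealt with the case where $n-1$ is a prime power. The following theorem settled half of the conjecture.

\begin{thm}\label{even}
{\normalfont(Kobayashi, Kiyasu-Zen'iti and Nakamura \cite{KKN})}
There is a Dudeney set for $K_n$ whenever $n\geq 4$ is even.
\end{thm}

For odd $n$, the published constructions known to us need strong arithmetic conditions. Apart from isolated values, they cover $n=2^e+1$ \cite{NKI}, the values $n=p+2$ where $p$ is a prime with $2$ or $-2$ as a primitive root \cite{HKN,KAN}, and certain other values $p+2$ (see \cite{Black,Double}). The relaxation in which every 2-path is covered exactly twice has also been studied \cite{Double}.

In this paper we deal with every odd order.

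\begin{thm}\label{odd}
There is a Dudeney set for $K_n$ whenever $n\geq 3$ is odd. If $n\geq 9$, it can be chosen to be invariant under a permutation that fixes two vertices and permutes the other $n-2$ in a single cycle.
\end{thm}

Together with Theorem \ref{even}, this gives the complete answer.

\begin{cor}\label{all}
Dudeney's round table problem has a solution for every $n\geq 3$.
\end{cor}

Deleting one vertex from a Dudeney set for $K_{n+1}$ shows that, for every $n\geq 3$, the 2-paths of $K_n$ can also be covered exactly once by Hamilton paths.

Our approach comes from the work of Wickes \cite{Wickes} on separating path systems. There a condition on pairs of edges of $K_n$ is reduced to a condition on one generator path, whose rotations form the system. For general $n$, an approximate generator is assembled from matchings of parallel chords, and its defects are repaired by additional fixing paths. We follow the same plan for pairs of adjacent edges. A Dudeney set has no room for spare cycles, so here the fixing cycles must consist of exactly the edges that the approximate generators leave unused.

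Several ingredients are older. Dudeney already presented his solutions through cyclic permutations with fixed points. The 1-factorisation by parallel chords is classical, and it underlies earlier work on the problem, including \cite{KKN}. The closest earlier work on the odd case is that on $n=p+2$, where a new vertex is inserted along a 1-factor of $K_{p+1}$; see \cite{HKN}, and the black 1-factors of Kobayashi, McKay, Mutoh and Nakamura \cite{Black}. Our generator sets are a variant of that idea. The zigzag paths we use are Walecki's \cite{Lucas}. The step that removes all primality assumptions is to pass to the pairs $\{y,-y\}$, where the graph to be decomposed has a simple description in terms of order and parity (Lemma \ref{H}), and to lift zigzags from there.

\section{A Counting Bound}
We first record that a small enough covering is automatically exact. This means that we will only ever need to show that each 2-path occurs at least once.

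\begin{lem}\label{count}
Suppose that a list of at most $\binom{n-1}{2}$ Hamilton cycles covers every 2-path of $K_n$. Then the list has exactly $\binom{n-1}{2}$ members, these are distinct, and they form a Dudeney set.
\end{lem}

\begin{proof}
There are $n\binom{n-1}{2}$ 2-paths, and each Hamilton cycle contains $n$ of them. So the list cannot be shorter than $\binom{n-1}{2}$, and no 2-path can be covered twice.
\end{proof}

\section{Constructions}
From now on $n$ is odd. We write $n=2R+3$ and $m=2R+1$, and label the vertices of $K_n$ by $\Z_m\cup\{\infty,\omega\}$. \textbf{Rotation by $t$} adds $t$ to every element of $\Z_m$, and fixes $\infty$ and $\omega$.

\subsection{Generator Sets}
For $s\in\Z_m$ let
\[
F_s=\big\{\{u,v\}: u,v\in\Z_m,\ u\neq v,\ u+v=s\big\}\cup\big\{\{s/2,\infty\}\big\}.
\]
As $m$ is odd, these $m$ perfect matchings partition the edges of $K_n-\omega$. Each has $R+1$ edges, and rotation by $t$ takes $F_s$ to $F_{s+2t}$. Set
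\[
O=\{1,3,\dots,m-2\},\qquad H=\bigcup_{s\in O}F_s .
\]
For each non-zero $s\in\Z_m$, exactly one of $s$ and $-s$ lies in $O$.

\begin{defn}
A \textbf{generator set} for $n$ is a list of $R+1$ Hamilton cycles of $K_n$ with the following properties.
\begin{description}
\item[(GS1)] Every cycle contains $F_0$.
\item[(GS2)] Every edge of $H$ lies in exactly one of the cycles.
\item[(GS3)] For some $s\in\Z_m$, the $R+1$ pairs of neighbours of $\omega$ in the cycles are the edges of $F_s$.
\end{description}
\end{defn}

\begin{lem}\label{rotate}
The rotations of the members of a generator set form a Dudeney set for $K_n$.
\end{lem}

\begin{proof}
There are $m(R+1)=\binom{n-1}{2}$ rotations in all. By Lemma \ref{count}, it is enough to show that every 2-path can be rotated into one of the generators.

For a 2-path $(u,\omega,w)$, rotate so that $\{u,w\}\in F_s$, and apply (GS3).

For a 2-path $(u,v,\omega)$, rotate so that $\{u,v\}\in F_0$. Since $F_s$ is a perfect matching of $K_n-\omega$, some generator contains the edge $\{v,\omega\}$. It also contains $\{u,v\}$, by (GS1).

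Finally, let $(u,v,w)$ avoid $\omega$, with $\{u,v\}\in F_i$ and $\{v,w\}\in F_j$. Then $i\neq j$, and after reversing the path if necessary we have $j-i\in O$. Rotation by $-i/2$ moves the first edge into $F_0$ and the second into $H$. By (GS2) some generator contains the second edge, and by (GS1) it contains the first.
\end{proof}

The general construction starts at $n=15$, so we dispose of the smaller orders now.

\begin{prop}\label{small}
Theorem \ref{odd} holds for $n\leq 13$.
\end{prop}

\begin{proof}
For $n=3,5,9$ we use the projective line, as in \cite{NKI}. The group $\mathrm{PGL}(2,n-1)$ has order $n(n-1)(n-2)$ and is 3-transitive on $n$ points. It has a dihedral subgroup of order $2n$ whose cyclic part is generated by an $n$-cycle, and this subgroup preserves the corresponding Hamilton cycle. The orbit of that Hamilton cycle has at most $\binom{n-1}{2}$ members and covers every 2-path, so Lemma \ref{count} applies. Multiplication by a primitive element is the required permutation.

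For $n=7$ we use Dudeney's solution \cite{Dud17}. It consists of the cycles
\[
(1234576),\quad(1627534),\quad(1352674),\quad(1574362),\quad(1527346)
\]
and their images under the powers of the permutation $(2\,3\,4)(5\,6\,7)$.

For $n=11$, on the left, and $n=13$, on the right, the following are generator sets, with $s=1$ and $s=9$ respectively.
\[
\begin{array}{l@{\qquad}l}
(\infty,0,\omega,1,8,4,5,2,7,3,6)&(\infty,0,5,6,1,10,4,7,\omega,2,9,3,8)\\
(\infty,0,3,6,\omega,4,5,7,2,1,8)&(\infty,0,3,8,6,5,\omega,4,7,9,2,1,10)\\
(\infty,0,5,4,3,6,1,8,\omega,2,7)&(\infty,0,7,4,3,8,\omega,1,10,6,5,2,9)\\
(\infty,0,7,2,3,6,8,1,4,5,\omega)&(\infty,0,\omega,9,2,3,8,10,1,4,7,5,6)\\
(\infty,0,1,8,2,7,\omega,3,6,4,5)&(\infty,0,1,10,2,9,5,6,\omega,3,8,4,7)\\
&(\infty,0,9,2,7,4,5,6,3,8,1,10,\omega)
\end{array}
\]
Lemma \ref{rotate} completes the proof.
\end{proof}

\subsection{Main Construction}
Every generator must contain $F_0$, so we treat the edges of $F_0$ as units. For $1\leq y\leq R$, write $y^+$ and $y^-$ for the vertices $y$ and $-y$ of $\Z_m$. The edges of $F_0$ are then the \textbf{pairs}
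\[
P_0=\{0,\infty\},\qquad P_y=\{y^+,y^-\}\quad(1\leq y\leq R).
\]

\begin{lem}\label{H}
There are exactly two edges of $H$ between any two distinct pairs, and none inside a pair. They are as follows.
\begin{enumerate}
\item For $1\leq x<y\leq R$, both $x^+$ and $x^-$ are joined to $y^+$ if $y-x$ is odd, and both are joined to $y^-$ if $y-x$ is even.
\item For $1\leq y\leq R$, the vertex $\infty$ is joined to $y^-$. The vertex $0$ is joined to $y^+$ if $y$ is odd, and to $y^-$ if $y$ is even.
\end{enumerate}
\end{lem}

\begin{proof}
The set $O$ consists of the residues whose representative in $\{1,\dots,m-1\}$ is odd. The sums of $y^+$ with $x^\pm$ are represented by $y\pm x$, and the sums of $y^-$ with $x^\pm$ by $m-(y\mp x)$. As $m$ is odd, this gives the first part, and the same calculation applies to the vertex $0$. Lastly, $\{\infty,u\}\in H$ exactly when $2u\in O$. Here $2y$ is even and $m-2y$ is odd.
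\end{proof}

Assume from now on that $R\geq 6$. Let $L$ be the largest even integer with $L\leq R$, and put
\[
h=L/2,\qquad z=L+1,\qquad a=L,\qquad b=L-1,\qquad c=L-2,\qquad d=L-3.
\]
We call $P_0,\dots,P_b$ the \textbf{low pairs}. The \textbf{top pairs} are $P_a$ and, if $R$ is odd, $P_z$. A \textbf{top edge} is an edge of $H$ with an end in a top pair. By Lemma \ref{H}, each vertex of a low pair has exactly one edge to each top pair. When $R$ is odd, the only other top edges join $a^+$ and $a^-$ to $z^+$.

We identify the indices of the low pairs with $\Z_L$, and compare them using the representatives $0,\dots,L-1$. Since $L$ is even, their parity is well defined. For $x\in\Z_L$, Walecki's \textbf{zigzag} is the path
\[
W_x=(x,\ x+1,\ x-1,\ x+2,\ x-2,\ \dots,\ x+h).
\]
Its edges are the 2-subsets of $\Z_L$ with sum $2x$ or $2x+1$. Thus $W_{x+h}$ is $W_x$ reversed, and $W_0,\dots,W_{h-1}$ partition the edges of the complete graph on $\Z_L$.

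Let $y\neq 0$, and let $j\in\{0,\dots,L-1\}$ represent $2x-y$, so that $j$ and $y$ have the same parity. The neighbours of $y$ in $W_x$ are $j$ and $j+1$, with $j$ omitted if $j=y$. We call $y$ a \textbf{peak} of $W_x$ if $j<y$, and a \textbf{valley} otherwise. Both neighbours of a peak are smaller than it. All neighbours of a valley are larger than it, except that when $j=L-1$ the valley is odd and has $0$ as a neighbour. In particular, the odd neighbour of $0$ is a valley, and the even neighbour of $0$, if there is one, is a peak.

A \textbf{lift} of $W_x$ is a path that visits the low pairs in the order given by $W_x$, using the edge of $F_0$ within each pair and an edge of $H$ between consecutive pairs. In a lift, the two vertices of a pair \textbf{face} opposite directions along $W_x$.

\begin{lem}\label{lift}
For each valley $y$ of $W_x$, choose arbitrarily which direction $y^+$ is to face. Then $W_x$ has a lift that agrees with these choices. This lift and the one obtained by reversing all the choices together use every edge of $H$ between consecutive pairs exactly once.
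\end{lem}

\begin{proof}
At a peak $y$, let $y^-$ face the neighbour with the same parity as $y$, and let $y^+$ face the other. Let $y_0$ be the odd neighbour of $0$. If $y_0^+$ faces $P_0$, let the vertex $0$ face $P_{y_0}$, and otherwise let $\infty$ face $P_{y_0}$. Now join the vertices that face each other.

Consider an edge $\{y,y'\}$ of $W_x$ with $1\leq y<y'$. Then $y$ is a valley and $y'$ is a peak. By Lemma \ref{H}, the vertex of $P_{y'}$ that faces $P_y$ is joined in $H$ to both $y^+$ and $y^-$. So the two lifts use the two edges of $H$ between these pairs.

Between $P_0$ and $P_{y_0}$, one lift uses $\{0,y_0^+\}$ and the other uses $\{\infty,y_0^-\}$. Hence $P_0$ has opposite orientations in the two lifts. If $y$ is the even neighbour of $0$, then $y^-$ faces $P_0$ in both lifts, and they use $\{0,y^-\}$ and $\{\infty,y^-\}$.
\end{proof}

We now have $L$ paths that partition the edges of $H$ among the low pairs. These are our approximate generators. They miss $\omega$ and the top pairs, and there are one or two too few of them. We will correct this by changing each path only near its ends.

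For each $x\in\Z_L$, Table \ref{stubs} specifies an initial segment of $W_x$, the \textbf{stub} at $x$. The next index on $W_x$ is the \textbf{joint} at $x$. The \textbf{stub edges} $S_x$ are the edges of $H$ between consecutive pairs of $W_x$, from $x$ as far as the joint. Here and below we write edges in square brackets, and when $2\leq x\leq c$ we abbreviate
\[
p=x-1,\qquad q=x+1 .
\]

\begin{table}[ht]
\centering
\begin{tabular}{l|l|c|l}
$x$ & Stub & Joint & Stub edges $S_x$\\ \hline
$2\leq x\leq c$ & $x,q$ & $p$ & $[x^\pm,q^+]$, $[p^\pm,q^-]$\\
$1$ & $1,2,0$ & $3$ & $[1^\pm,2^+]$, $[0,2^-]$, $[\infty,2^-]$, $[0,3^+]$, $[\infty,3^-]$\\
$0$ & $0,1,b$ & $2$ & $[0,1^+]$, $[\infty,1^-]$, $[1^\pm,b^-]$, $[2^\pm,b^+]$\\
$b$, if $4\nmid R$ & $b,0,c$ & $1$ & $[0,b^+]$, $[\infty,b^-]$, $[0,c^-]$, $[\infty,c^-]$, $[1^\pm,c^+]$\\
$b$, if $4\mid R$ & $b,0,c,1,d$ & $2$ & those in the row above, $[1^\pm,d^-]$, $[2^\pm,d^+]$
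\end{tabular}
\caption{The stubs}\label{stubs}
\end{table}

Every joint is a valley. Indeed, the values of $j$ at the joint in the five rows are $x+1$, $L-1$, $L-2$, $L-3$ and $L-4$, each of which is at least the joint.

The path $W_x$ has the stub at $x$ at one end and the stub at $x+h$ at the other. Since $h\geq3$, at most one of $x$ and $x+h$ lies in $\{b,0,1\}$. So the two stubs have total length at most $5$, or at most $7$ when $4\mid R$, in which case $L\geq 8$. They are therefore disjoint, and a non-empty segment of $W_x$ remains between them, running from one joint to the other. The two joints coincide only in the following situations:
\begin{equation}\label{coincide}
L=6,\qquad\text{or}\qquad R=8\ \text{ and }\ \{x,x+h\}=\{3,7\}.
\end{equation}

We describe the replacements for the stubs in terms of \textbf{links}. An \textbf{ordinary link} $[u,v]$ is an edge of $H$, and an \textbf{$\omega$-link} $[u,\omega,v]$ is a 2-path with middle vertex $\omega$. A string of links denotes the path in which the last vertex of each link is joined to the first vertex of the next by an edge of $F_0$. For a cycle, the last link is joined to the first in the same way.

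A \textbf{route} at $x$ is a path given by such a string that starts at a vertex of the joint pair and ends in a top pair, and whose other vertices from low pairs are exactly those of the stub at $x$.

\begin{defn}
A \textbf{completion} consists of routes $A_x$ and $B_x$ at each $x\in\Z_L$, together with $R+1-L$ \textbf{fixing cycles}, such that the following hold.
\begin{description}
\item[(C1)] The routes $A_x$ and $B_x$ start at different vertices. If the joints at $x$ and $x+h$ coincide, then $A_x$ and $A_{x+h}$ start at the same vertex.
\item[(C2)] Each of $\omega$ and the vertices of the top pairs lies on exactly one of $A_x$ and $B_{x+h}$. The last vertices of these two routes form a top pair.
\item[(C3)] Each fixing cycle is a Hamilton cycle of $K_n$ given by a string of links.
\item[(C4)] The ordinary links of all the routes and fixing cycles are the stub edges and the top edges, each occurring once.
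\item[(C5)] For some $s$, the pairs of ends of their $\omega$-links are the edges of $F_s$, each occurring once.
\end{description}
\end{defn}

\begin{lem}\label{assemble}
If there is a completion, then there is a generator set for $n$.
\end{lem}

\begin{proof}
Let $0\leq x<h$. Choose a lift of $W_x$ in which the first vertex of $A_x$ faces the stub at $x$, and the first vertex of $B_{x+h}$ faces the stub at $x+h$. This is possible by Lemma \ref{lift}, because the joints are valleys. If they are the same valley, then the two demands agree by (C1). In the lift with all choices reversed, the first vertices of $B_x$ and $A_{x+h}$ face their stubs, again by (C1).

Delete the pairs of both stubs from each lift. To what remains of the first lift attach $A_x$ and $B_{x+h}$, and to what remains of the second attach $B_x$ and $A_{x+h}$. By (C2), each result is a Hamilton path of $K_n$ whose ends form a top pair. Adding that edge of $F_0$ gives a Hamilton cycle containing $F_0$.

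In this way we obtain $L$ cycles, and with the fixing cycles we have $R+1$. They satisfy (GS1). By Lemma \ref{lift}, the surviving parts of the lifts contain, exactly once, every edge of $H$ that is neither a stub edge nor a top edge. So (GS2) follows from (C4). Finally, (GS3) follows from (C5).
\end{proof}

\begin{thm}\label{completion}
There is a completion for every $R\geq 6$.
\end{thm}

We prove this in Section \ref{proofsec}. It is all that is needed for the main result.

\begin{proof}[Proof of Theorem \ref{odd}]
Proposition \ref{small} covers $n\leq 13$. If $n\geq15$ then $R\geq 6$, and Theorem \ref{completion} and Lemma \ref{assemble} give a generator set. By Lemma \ref{rotate} its rotations form a Dudeney set, which is invariant under rotation by $1$.
\end{proof}

\subsection{Proof of Theorem \ref{completion}}\label{proofsec}
We first set up the pieces that are common to all cases. We then give one completion for each residue of $R$ modulo $4$.

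\medskip\noindent\textbf{Step 1: The common pieces}\medskip

For an index $y$, define
\[
(a_y,z_y)=\begin{cases}(a^-,z^+)&\text{if $y$ is even},\\ (a^+,z^-)&\text{if $y$ is odd}.\end{cases}
\]
By Lemma \ref{H}, for $1\leq y\leq b$ the top edges at $y^\pm$ go to $a_y$ and, if $R$ is odd, to $z_y$. Those at $0$ go to $a^-$ and $z^+$, and those at $\infty$ go to $a^-$ and $z^-$.

In (C5) we will use one of the following three matchings.
\begin{align*}
F_1:&\quad \{0,1^+\},\quad \{y^-,(y+1)^+\}\ \ (1\leq y\leq R-1),\quad \{R^-,\infty\};\\
F_{-1}:&\quad \{0,1^-\},\quad \{y^+,(y+1)^-\}\ \ (1\leq y\leq R-1),\quad \{R^+,\infty\};\\
F_{-2}:&\quad \{0,2^-\},\quad \{y^+,(y+2)^-\}\ \ (1\leq y\leq R-2),\quad \{(R-1)^+,R^+\},\quad \{1^-,\infty\}.
\end{align*}

The fixing cycles are made mostly from three strings of links.
\begin{itemize}
\item $X$ consists of $[y^-,(y+1)^+]$ for $y=2,3,\dots,d$. It runs from $2^-$ to $c^+$ through the pairs with indices between $2$ and $c$.
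\item $Y$ consists of $[y^+,(y+2)^-]$ for $y=2,4,\dots,c-2$. It runs from $2^+$ to $c^-$ through the pairs with even indices between $2$ and $c$.
\item $Z$ consists of $[y^+,(y+2)^-]$ for $y=1,3,\dots,d-2$. It runs from $1^+$ to $d^-$ through the pairs with odd indices between $1$ and $d$.
\end{itemize}
We write $\overline{Y}$ for $Y$ reversed. For each $x$ with $2\leq x\leq d$, the string $X$ takes the edge $[x^-,q^+]$ from $S_x$, and $Y$ and $Z$ between them take the edge $[p^+,q^-]$. They have no other links.

In each case below, reading along the strings shows that $A_x$ and $B_x$ are routes at $x$ with different first vertices, and that (C3) holds. We check the remaining conditions. For (C4), we call an edge of $S_x$ \textbf{released} if it is not an ordinary link of $A_x$ or $B_x$. Every other edge of $S_x$ will be seen to occur in just one of these two routes. It is then enough to locate the released edges and the top edges, and to observe that they account for all the remaining ordinary links.

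\medskip\noindent\textbf{Step 2: The cases in which $h$ is odd}\medskip

Here the two ends of a zigzag have opposite parity. They can therefore be attached directly to the two vertices of $P_a$.

\begin{claim}\label{case2}
There is a completion when $R\equiv 2 \pmod 4$.
\end{claim}

\begin{proof}
We have $R=a$. In the first line below, $2\leq x\leq c$.
\begin{align*}
A_x&=[p^+,q^-][q^+,\omega,x^-][x^+,a_x], & B_x&=[p^-,q^-][q^+,x^+][x^-,a_x],\\
A_1&=[3^+,0][\infty,2^-][2^+,\omega,1^-][1^+,a^+], & B_1&=[3^-,\infty][0,2^-][2^+,1^+][1^-,a^+],\\
A_0&=[2^+,b^+][b^-,1^-][1^+,\omega,0][\infty,a^-], & B_0&=[2^-,b^+][b^-,1^+][1^-,\infty][0,a^-],\\
A_b&=[1^+,c^+][c^-,\infty][0,b^+][b^-,\omega,a^+], & B_b&=[1^-,c^+][c^-,0][\infty,b^-][b^+,a^+].
\end{align*}
The fixing cycle is
\[
D=[0,1^+][1^-,2^+]\,X\,[c^-,b^+][b^-,a^+][a^-,\omega,\infty].
\]

Every $A_x$ starts at the positive vertex of its joint pair, so (C1) holds. For every $x$, both routes end at $a_x$, and $\omega$ lies on $A_x$ only. As $h$ is odd, $\{a_x,a_{x+h}\}=P_a$, which gives (C2).

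The released edges are $[0,1^+]$ and $[y^-,(y+1)^+]$ for $1\leq y\leq c$, and they lie in $D$. For $1\leq y\leq c$, the top edge at $y^+$ lies in $A_y$ and the one at $y^-$ lies in $B_y$. The top edges at $0$, $\infty$, $b^+$ and $b^-$ lie in $B_0$, $A_0$, $B_b$ and $D$ respectively. This proves (C4).

The $\omega$-links give $\{y^-,(y+1)^+\}$ in $A_y$ for $1\leq y\leq b$, then $\{0,1^+\}$ in $A_0$ and $\{a^-,\infty\}$ in $D$. These are the edges of $F_1$, so (C5) holds.
\end{proof}

For example, when $n=15$ the routes $A_0$ and $B_3$ give the generator
\[
(2,5,8,12,1,\omega,0,\infty,7,6,10,3,4,9,11).
\]

\begin{claim}\label{case3}
There is a completion when $R\equiv 3 \pmod 4$.
\end{claim}

\begin{proof}
We have $R=z$. For $2\leq x\leq d$ with $x\neq h$, let
\[
A_x=[p^+,\omega,q^-][q^+,z_q][z_x,x^-][x^+,a_x],\qquad B_x=[p^-,q^-][q^+,x^+][x^-,a_x].
\]
Note that $2\leq h\leq d$. For $x=h$ we use the same two strings with their first links exchanged. The other routes are
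\begin{align*}
A_1&=[3^-,\infty][0,\omega,2^-][2^+,z^+][z^-,1^+][1^-,a^+], & B_1&=[3^+,0][\infty,2^-][2^+,1^-][1^+,a^+],\\
A_0&=[2^-,b^+][b^-,1^-][1^+,0][\infty,z^-][z^+,a^-], & B_0&=[2^+,b^+][b^-,1^+][1^-,\omega,\infty][0,a^-],\\
A_b&=[1^+,c^+][c^-,\infty][0,b^+][b^-,z^-][z^+,\omega,a^+], & B_b&=[1^-,c^+][c^-,0][\infty,b^-][b^+,a^+],\\
A_c&=[d^-,b^-][b^+,z^-][z^+,c^-][c^+,\omega,a^-], & B_c&=[d^+,b^-][b^+,c^-][c^+,a^-].
\end{align*}
The fixing cycles are
\begin{align*}
D&=[1^+,2^+]\,X\,[c^-,a^-][a^+,b^-][b^+,\omega,z^-][z^+,0][\infty,1^-],\\
D'&=Z\,[d^+,\omega,b^-][b^+,c^+]\,\overline{Y}\,[2^-,0][\infty,a^-][a^+,z^+][z^-,1^-].
\end{align*}

By \eqref{coincide}, the second part of (C1) matters only when $L=6$. In that case $A_0$ and $A_3$ start at $2^-$, the routes $A_1$ and $A_4$ start at $3^-$, and $A_2$ and $A_5$ start at $1^+$.

For every $x$, both routes end at $a_x$, and only $A_x$ passes through $P_z$. The vertex $\omega$ lies on $B_x$ only if $x\in\{0,h\}$, and on $A_x$ only otherwise. As $h$ is odd, (C2) follows.

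The released edges are these:
\begin{itemize}
\item $[x^-,q^+]$ and $[p^+,q^-]$ for $2\leq x\leq d$, which lie in $X$, $Y$ and $Z$;
\item $[1^+,2^+]\in S_1$ and $[\infty,1^-]\in S_0$, which lie in $D$;
\item $[0,2^-]\in S_1$ and $[c^+,b^+]\in S_c$, which lie in $D'$.
\end{itemize}
The next table shows where the top edges at each vertex lie, with $2\leq y\leq d$.
\[
\begin{array}{c|cccccccccccc}
 &0&\infty&1^+&1^-&y^+&y^-&c^+&c^-&b^+&b^-&a^+&a^-\\ \hline
\text{to }P_a&B_0&D'&B_1&A_1&A_y&B_y&B_c&D&B_b&D& & \\
\text{to }P_z&D&A_0&A_1&D'&A_{y-1}&A_y&A_d&A_c&A_c&A_b&D'&A_0
\end{array}
\]
This proves (C4).

The $\omega$-links give $\{p^+,q^-\}$ for $2\leq x\leq d$. The remaining ones give $\{0,2^-\}$, $\{d^+,b^-\}$, $\{c^+,a^-\}$, $\{b^+,z^-\}$, $\{a^+,z^+\}$ and $\{1^-,\infty\}$, in $A_1$, $D'$, $A_c$, $D$, $A_b$ and $B_0$ respectively. These are the edges of $F_{-2}$, so (C5) holds.
\end{proof}

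\noindent\textbf{Step 3: The cases in which $h$ is even}\medskip

Now the two ends of a zigzag have the same parity, and $L\geq 8$. We change the parity of one end by making the route $A_x$ visit $P_x$ before $P_{x+1}$.

\begin{claim}\label{case0}
There is a completion when $R\equiv 0 \pmod 4$.
\end{claim}

\begin{proof}
We have $R=a$, and the stub at $b$ is the longer one. In the first line below, $2\leq x\leq c$.
\begin{align*}
A_x&=[p^+,\omega,x^-][x^+,q^+][q^-,a_q], & B_x&=[p^-,q^-][q^+,x^-][x^+,a_x],\\
A_1&=[3^-,\infty][0,\omega,1^-][1^+,2^+][2^-,a^-], & B_1&=[3^+,0][\infty,2^-][2^+,1^-][1^+,a^+],\\
A_0&=[2^+,b^+][b^-,1^-][1^+,0][\infty,\omega,a^+], & B_0&=[2^-,b^+][b^-,1^+][1^-,\infty][0,a^-].
\end{align*}
The routes at $b$ and the fixing cycle are
\begin{align*}
A_b&=[2^+,d^+][d^-,1^+][1^-,c^+][c^-,0][\infty,b^-][b^+,\omega,a^-],\\
B_b&=[2^-,0][\infty,c^-][c^+,1^+][1^-,d^-][d^+,b^-][b^+,a^+],\\
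D&=Z\,[d^+,2^-]\,Y\,[c^+,\omega,b^-][b^+,0][\infty,a^-][a^+,1^-].
\end{align*}

By \eqref{coincide}, for (C1) we need only note that $A_3$ and $A_7$ both start at $2^+$ when $R=8$. For every $x$, the route $A_x$ contains $\omega$ and ends at $a_{x+1}$, while $B_x$ avoids $\omega$ and ends at $a_x$. As $h$ is even, $\{a_{x+1},a_{x+h}\}=P_a$, which gives (C2).

The released edges are these:
\begin{itemize}
\item $[p^+,q^-]$ for $2\leq x\leq d$, which lie in $Y$ and $Z$;
\item $[d^+,b^-]\in S_c$ and $[0,2^-]\in S_1$, which lie in $B_b$;
\item $[0,b^+]\in S_b$ and $[2^-,d^+]\in S_b$, which lie in $D$.
\end{itemize}
The top edge at $y^+$ lies in $B_y$ for $1\leq y\leq b$, and the one at $y^-$ lies in $A_{y-1}$ for $2\leq y\leq b$. The top edge at $0$ lies in $B_0$, and those at $\infty$ and $1^-$ lie in $D$. This proves (C4).

The $\omega$-links give $\{p^+,x^-\}$ for $2\leq x\leq c$. The remaining ones give $\{0,1^-\}$, $\{c^+,b^-\}$, $\{b^+,a^-\}$ and $\{a^+,\infty\}$, in $A_1$, $D$, $A_b$ and $A_0$ respectively. These are the edges of $F_{-1}$, so (C5) holds.
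\end{proof}

\begin{claim}\label{case1}
There is a completion when $R\equiv 1 \pmod 4$.
\end{claim}

\begin{proof}
We have $R=z$. This time the two top pairs take turns to close the cycles. Given $x$, let $(t,k)=(a,z)$ if $x$ is even, and $(t,k)=(z,a)$ if $x$ is odd. For $3\leq x\leq c$, let
\[
A_x=[p^+,k^-][k^+,x^+][x^-,\omega,q^+][q^-,t^+],\qquad B_x=[p^-,q^-][q^+,x^+][x^-,t^-].
\]
The ordinary links here are edges of $H$ by Lemma \ref{H}, since $t$ has the same parity as $x$, and $k$ has the same parity as $p$. The other routes are
\begin{align*}
A_2&=[1^-,z^-][z^+,2^+][2^-,\omega,3^+][3^-,a^+], & B_2&=[1^+,3^-][3^+,2^+][2^-,a^-],\\
A_1&=[3^-,\infty][0,2^-][2^+,\omega,1^-][1^+,a^+][a^-,z^+], & B_1&=[3^+,0][\infty,2^-][2^+,1^-][1^+,z^-],\\
A_0&=[2^+,b^+][b^-,1^-][1^+,\omega,0][\infty,z^-][z^+,a^+], & B_0&=[2^-,b^+][b^-,1^+][1^-,\infty][0,a^-],\\
A_b&=[1^+,c^+][c^-,b^+][b^-,\omega,a^+][a^-,\infty][0,z^+], & B_b&=[1^-,c^+][c^-,0][\infty,b^-][b^+,z^-].
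\end{align*}
Let $Z'$ be $Z$ with its first link $[1^+,3^-]$ replaced by $[1^-,3^-]$. The fixing cycles are
\begin{align*}
D&=[1^+,2^+]\,X\,[c^-,\infty][0,b^+][b^-,z^-][z^+,\omega,a^-][a^+,1^-],\\
D'&=Z'\,[d^+,b^-][b^+,a^+][a^-,c^+]\,\overline{Y}\,[2^-,z^+][z^-,\omega,\infty][0,1^+].
\end{align*}

By \eqref{coincide}, the joints at $x$ and $x+h$ never coincide, so (C1) holds. For every $x$, the route $A_x$ passes through $\omega$ and $P_k$ and ends at $t^+$. The route $B_x$ avoids $\omega$ and $P_k$ and ends at $t^-$. As $h$ is even, $x$ and $x+h$ have the same $t$ and $k$, which gives (C2).

The released edges are these:
\begin{itemize}
\item $[x^-,q^+]$ for $2\leq x\leq d$, which lie in $X$;
\item $[1^-,3^-]\in S_2$, and $[p^+,q^-]$ for $3\leq x\leq d$, which lie in $Y$ and $Z'$;
\item $[c^-,b^+]\in S_c$, which lies in $A_b$;
\item $[1^+,2^+]\in S_1$, $[0,b^+]\in S_b$ and $[\infty,c^-]\in S_b$, which lie in $D$;
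\item $[d^+,b^-]\in S_c$ and $[0,1^+]\in S_0$, which lie in $D'$.
\end{itemize}
For $3\leq y\leq d$, the top edges at $y^+$ lie in $A_y$ and $A_{y+1}$, and those at $y^-$ lie in $B_y$ and $A_{y-1}$. In each instance the two edges go to different top pairs, because $t$ and $k$ are exchanged when the index changes by one. The other top edges are located as follows.
\[
\begin{array}{c|cccccccccccc}
 &0&\infty&1^+&1^-&2^+&2^-&c^+&c^-&b^+&b^-&a^+&a^-\\ \hline
\text{to }P_a&B_0&A_b&A_1&D&A_3&B_2&D'&B_c&D'&A_c& & \\
\text{to }P_z&A_b&A_0&B_1&A_2&A_2&D'&A_c&A_d&B_b&D&A_0&A_1
\end{array}
\]
This proves (C4).

The $\omega$-links give $\{y^-,(y+1)^+\}$ in $A_y$ for $1\leq y\leq b$. The remaining ones give $\{0,1^+\}$, $\{a^-,z^+\}$ and $\{z^-,\infty\}$, in $A_0$, $D$ and $D'$ respectively. These are the edges of $F_1$, so (C5) holds.
\end{proof}

Claims \ref{case2}--\ref{case1} cover every $R\geq 6$. This proves Theorem \ref{completion}, and with it Theorem \ref{odd} and Corollary \ref{all}.

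The two fixed vertices are essential to our method, since $F_0$ needs an even number of vertices and $\omega$ is the one left over. One may ask whether a rotation of all the vertices can be used instead.

\begin{question}
For which odd $n$ is there a Dudeney set for $K_n$ that is invariant under a cyclic permutation of all $n$ vertices?
\end{question}

\end{document}
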